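\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title{Complex vector bundles of stable rank and the class of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\u{a}nic\u{a} and Putinar proved that, on a compact complex manifold with torsion-free cohomology, the Riemann--Roch integrality conditions characterize the Chern classes of vector bundles of stable rank. We obtain their theorem from a single identity, the K\"unneth decomposition of the diagonal, which gives a formula for the bundle. On flag manifolds the corresponding identity comes from an explicit determinant.
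\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n$. Topological complex vector bundles of rank $n$ on $X$ lie in the stable range, so they correspond bijectively to the classes of rank $n$ in $K(X)$. When $H^*(X,\Z)$ is torsion-free, Peterson \cite{Pe} showed that they are determined by their Chern classes. To classify them is then to decide which tuples $c=(c_1,\dots,c_n)$, $c_i\in H^{2i}(X,\Z)$, occur.

For projective spaces the answer is due to Schwarzenberger \cite[Appendix One]{Hi} and Thomas \cite{Th}. The general answer is the main theorem of B\u{a}nic\u{a} and Putinar \cite[Proposition 4.1]{BP}. There are also results in low dimensions which allow torsion \cite[\S3]{BP}, \cite{Ya}; we do not consider these.

This note gives a short proof of that theorem, which is (a) below, and of the criteria derived from it in \cite[\S\S4--5]{BP}. Precise statements are in Theorem 3.1, Proposition 3.3 and Theorem 4.2. We write $\ch(c)$ for the Chern character of rank $n$ formed from $c$, and we assume that $H^*(X,\Z)$ is torsion-free.
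\begin{enumerate}
\item[(a)] A tuple $c$ comes from a bundle of rank $n$, necessarily unique, exactly when
\[
\int_X\ch(c)\ch(\xi)\td(X)\in\Z\qquad\text{for all }\xi\in K(X).
\]
\item[(b)] Line bundles $\xi$ suffice when $H^2(X,\Z)$ generates the even cohomology. The structure sheaves of the closed cells suffice when $X$ has an algebraic cell decomposition.
\item[(c)] For a flag manifold $G/P$, the conditions can be tested on $G/B$, against either Schubert varieties or characters of a maximal torus.
\item[(d)] Among the characters, only sums of at most $\dim(G/B)-3$ fundamental weights are needed. This is proved in \cite{BP} for products of groups of types SL and Sp. Here it is obtained for every simply connected semisimple $G$.
\end{enumerate}

The proof of (a) in \cite{BP} builds the bundle one Chern class at a time. At each step, the index theorem and integral Poincar\'e duality show that an error term is divisible by a factorial. The degeneration of the Atiyah--Hirzebruch spectral sequence supplies both the test classes and the bundle which corrects the error. Uniqueness is quoted from \cite{Pe}. One can also deduce (a) from the known perfectness of the Euler pairing on $K(X)$, which follows from Poincar\'e duality and the universal coefficient theorem in $K$-theory. That route moves the work into those two theorems.

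Our proof applies the Thom class to two embeddings. An embedding of $X$ in a sphere shows that the conditions are necessary. The diagonal embedding in $X\times X$ shows that they are sufficient: it yields classes $a_j,b_j\in K(X)$, independent of $c$, such that the required bundle is given by
\[
[E]=\sum_j\Bigl(\int_X\ch(c)\ch(a_j)\td(X)\Bigr)\,b_j .
\]
Thus the integers in the hypothesis are the coefficients of the bundle. No successive corrections or divisibility arguments occur. We use neither the spectral sequence, nor the index theorem, nor Peterson's theorem, nor duality in $K$-theory. For (c) we also avoid quoting that $K(G/B)$ is generated by line bundles \cite{Pi,St2}.

The tools themselves are old. The sphere argument is that of Atiyah and Hirzebruch \cite{AH1}. Lemma 2.1 is also theirs \cite[\S2]{AH2}, and we include a direct proof. The idea of reading off generators from a decomposition of the diagonal is taken from Ellingsrud and Str{\o}mme \cite{ES} and Beauville \cite{Be}; see \cite[\S5.6]{CG} for algebraic $K$-theory. Closest to our argument is Markman's work on moduli spaces of sheaves \cite{Ma}, where this idea is combined with the K\"unneth theorem in topological $K$-theory. What we add is its application to the realization of Chern classes.

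\section{The Chern character and a technical result}

We write $K^*=K^0\oplus K^1$ and $K=K^0$. The following textbook facts will be used; see \cite{At}, \cite[Chapter V]{Ka} and \cite{Hu}.

\begin{enumerate}
\item[(K1)] \emph{Bott periodicity.} On finite CW-pairs, $\ch\colon K^*\to H^*(\,\cdot\,,\Q)$ is a multiplicative transformation of $\Z/2$-graded cohomology theories. It maps $\widetilde K^*(S^k)$ isomorphically onto $\widetilde H^k(S^k,\Z)$.

\item[(K2)] \emph{The Thom class.} Let $i\colon X\to M$ be an embedding of closed oriented manifolds whose normal bundle $\nu$ has a complex structure compatible with the orientations. For $\xi\in K(X)$ there is a class $i_!\xi\in K(M)$ with
\begin{equation}\label{thom}
\int_M v\,\ch(i_!\xi)=\int_X i^*v\,\ch(\xi)\td(\nu)^{-1},
\qquad v\in H^{\rm even}(M,\Q).
\end{equation}
It is the product of $\xi$ with the Koszul complex $\Lambda^\bullet\nu^\vee$ on a tubular neighbourhood, extended by zero.

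\item[(K3)] \emph{The stable range.} On a connected finite CW-complex of dimension at most $2n$, every class of rank $n$ in $K$ is represented by a bundle of rank $n$, unique up to isomorphism.
\end{enumerate}

The \emph{leading term} of a nonzero cohomology class is its nonzero component of lowest degree.

\begin{lemma}\label{lead}
Let $X$ be a finite CW-complex with $H^*(X,\Z)$ torsion-free, and let $\xi$ be a nonzero element of $K^0(X)$ or $K^1(X)$. Then $\ch(\xi)\ne0$, and its leading term is integral.
\end{lemma}

\begin{proof}
Let $X^k$ be the first skeleton on which $\xi$ is nonzero. Then $\xi|X^k$ is the image of some $z\in K^*(X^k,X^{k-1})$. By (K1), $\ch$ identifies this group with the group $C^k$ of integral cellular cochains, compatibly with the coboundary $d$. By exactness, coboundaries map to zero in $K^*(X^k)$. So $z$ has a nonzero class $[z]$ in $H^k(X^k,\Z)=C^k/dC^{k-1}$. This group is torsion-free, because its subgroup $H^k(X,\Z)$ and the quotient $dC^k\subset C^{k+1}$ are. Hence $\ch(\xi)|X^k=[z]$ is nonzero in rational cohomology.

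Restriction to $X^k$ is injective on cohomology in degrees at most $k$. Thus the leading term of $\ch(\xi)$ has degree $k$. A rational cocycle representing it differs from $z$ by a rational coboundary, so $z$ is an integral cocycle representing it.
\end{proof}

For such an $X$ the group $K^*(X)$ is therefore free. It follows that $Y\mapsto K^*(X)\otimes K^*(Y)$ is a cohomology theory. The external product
\begin{equation}\label{kun}
K^*(X)\otimes K^*(Y)\longrightarrow K^*(X\times Y)
\end{equation}
is bijective when $Y$ is a point, and hence for every finite CW-complex $Y$. This is the easy case of the K\"unneth theorem \cite[Corollary 2.7.15]{At}.

\section{The classification on manifolds with torsion-free cohomology}

In this section $X$ is a connected compact complex manifold of dimension $n$ with $H^*(X,\Z)$ torsion-free. Put
\[
\langle u,\xi\rangle=\int_X u\,\ch(\xi)\td(X),
\qquad u\in H^{\rm even}(X,\Q),\quad \xi\in K(X).
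\]
For a tuple $c=(c_1,\dots,c_n)$ with $c_i\in H^{2i}(X,\Z)$, set $\ch(c)=n+\sum_{k\ge1}s_k(c)/k!$, where
\[
s_k(c)=(-1)^{k-1}kc_k+(\text{a polynomial in }c_1,\dots,c_{k-1})
\]
is the $k$th Newton polynomial. As there is no torsion, $\ch(c)$ determines $c$. We call $c$ \emph{realizable} if it is the tuple of Chern classes of a bundle of rank $n$.

\begin{theorem}[B\u{a}nic\u{a}--Putinar]\label{main}
A tuple $c$ is realizable if and only if $\langle\ch(c),\xi\rangle\in\Z$ for all $\xi\in K(X)$. The bundle realizing it is unique up to isomorphism.
\end{theorem}

\begin{proof}
\emph{Necessity.} Choose a complex bundle $\nu$ of rank greater than $n$ such that $T_X\oplus\nu$ is trivial, say of rank $m$, and embed $X$ in $S^{2m}$. As real bundles, $\nu$ and the normal bundle are stably isomorphic and have the same rank, greater than $2n$. So they are isomorphic, and we orient the sphere accordingly. Since $\td(\nu)^{-1}=\td(X)$, formula \eqref{thom} and (K1) give
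\begin{equation}\label{int}
\langle\ch(\eta),\xi\rangle=\int_{S^{2m}}\ch\bigl(i_!(\eta\xi)\bigr)\in\Z,
\qquad \eta,\xi\in K(X).
\end{equation}

\emph{Sufficiency.} The diagonal $\Delta\colon X\to X\times X$ has normal bundle $T_X$. By \eqref{kun} we can write
\[
\Delta_!1=\sum_j a_j\times b_j+\sum_k a'_k\times b'_k,
\qquad a_j,b_j\in K^0(X),\quad a'_k,b'_k\in K^1(X).
\]
For $u,v\in H^{\rm even}(X,\Q)$, formula \eqref{thom} gives
\[
\int_X uv=\int_{X\times X}\bigl(u\td(X)\times v\bigr)\ch(\Delta_!1)
=\sum_j\langle u,a_j\rangle\int_X\ch(b_j)\,v .
\]
The primed terms drop out because classes of odd degree have integral zero on $X$. Since $v$ is arbitrary, Poincar\'e duality over $\Q$ yields
\begin{equation}\label{key}
u=\sum_j\langle u,a_j\rangle\ch(b_j).
\end{equation}
Take $u=\ch(c)$. The coefficients in \eqref{key} are integers by hypothesis, so $\sum_j\langle u,a_j\rangle b_j$ is an element of $K(X)$ with Chern character $\ch(c)$. It has rank $n$, so by (K3) it is the class of a bundle $E$ of rank $n$. The Chern classes of $E$ are the $c_i$, because $\ch(c)$ determines $c$.

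\emph{Uniqueness.} Two bundles realizing $c$ have the same class in $K(X)$ by Lemma \ref{lead}, and so are isomorphic by (K3).
\end{proof}

This completes the proof of the main theorem. The rest of the note reduces the set of classes $\xi$ that have to be tested. Observe that $u=\ch(c)$ has the form
\begin{equation}\label{shape}
u=m+e^{c_1}-c_2+(\text{terms of degree at least }6),\qquad m\in\Z .
\end{equation}

\begin{lemma}\label{auto}
Let $u\in H^{\rm even}(X,\Q)$ have the form \eqref{shape}, with $c_1,c_2$ integral. If $\ch(\xi)$ vanishes in degrees below $2n-4$, then $\langle u,\xi\rangle\in\Z$.
\end{lemma}

\begin{proof}
Let $L$ be the line bundle with first Chern class $c_1$, and let $z$ be the component of $\ch(\xi)$ of degree $2n-4$. Then $\langle u,\xi\rangle=\langle\ch(m+L),\xi\rangle-\int_Xc_2z$. The first term is an integer by \eqref{int}, and the second by Lemma \ref{lead}.
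\end{proof}

An \emph{algebraic cell decomposition} of a projective manifold is a filtration by closed algebraic subsets whose successive differences are disjoint unions of affine spaces. The closures $Y$ of these affine spaces are the \emph{closed cells}. Their classes $[Y]$ form a basis of the integral cohomology, and $[Y]$ is the leading term of $\ch(\cO_Y)$ \cite[Examples 19.1.11 and 15.2.16]{Fu}. The next statement comprises \cite[Propositions 4.2 and 4.3]{BP}.

\begin{proposition}\label{tests}
In Theorem \ref{main} it is enough to test the following classes $\xi$.
\begin{enumerate}
\item If $X$ is projective with an algebraic cell decomposition: the classes $\cO_Y$ of the closed cells of dimension at least $3$.
\item If a basis $h_1,\dots,h_r$ of $H^2(X,\Z)$ generates the ring $H^{\rm even}(X,\Z)$: the line bundles with first Chern class $h_{j_1}+\dots+h_{j_k}$, where $0\le k\le n-3$ and indices may repeat.
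\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $c$ passes these tests, and let $\Gamma$ be the group of all $\xi\in K(X)$ with $\langle\ch(c),\xi\rangle\in\Z$. Every nonzero element of $H^{2k}(X,\Z)$ with $k\le n-3$ is the leading term of $\ch(\gamma)$ for some $\gamma\in\Gamma$. In case (1), take for $\gamma$ an integer combination of the $\cO_Y$. In case (2), take an integer combination of the products $(L_{j_1}-1)\cdots(L_{j_k}-1)$, where $c_1(L_j)=h_j$.

By Lemma \ref{lead}, we can therefore subtract elements of $\Gamma$ from any $\xi\in K(X)$ until its Chern character vanishes in degrees below $2n-4$. The remainder lies in $\Gamma$ by Lemma \ref{auto}. Hence $\Gamma=K(X)$.
\end{proof}

\section{The classification on flag manifolds}

Let $G$ be a simply connected complex semisimple group, with maximal torus, Borel subgroup and parabolic subgroup $T\subset B\subset P$. Let $W\supset W_P$ be the Weyl groups of $G$ and $P$. The roots of $B$ are taken to be positive. The fundamental weights $\omega_1,\dots,\omega_r$ form a basis of the character group $\widehat T$, and their sum $\rho$ is half the sum of the positive roots.

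Put $F=G/B$ and $N=\dim F$. We identify $\lambda\in\widehat T$ with $c_1(G\times_B\mathbb C_\lambda)\in H^2(F,\Z)$, so that the Chern roots of $T_F$ are the negative roots. We use the classical description of the rational cohomology of $F$ (see \cite{BGG}). The homomorphism
\begin{equation}\label{borel}
\Q[[\omega_1,\dots,\omega_r]]\longrightarrow H^*(F,\Q)
\end{equation}
is onto, and it sends each $W$-invariant series to its constant term. Moreover, $\int_Fu$ is the constant term of the invariant series
\[
I(u)=\sum_{w\in W}w\biggl(\frac{u}{\prod_{\alpha>0}(-\alpha)}\biggr).
\]
Let
\[
A=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})=\sum_{w\in W}\det(w)\,e^{w\rho}
\]
be the Weyl denominator. The series $A/\prod_{\alpha>0}\alpha$ is invariant, so \eqref{borel} sends it to $1$. In particular $\td(F)=\prod_{\alpha>0}\alpha/(e^\alpha-1)=e^{-\rho}$.

On $F$ there is a version of \eqref{key} involving only line bundles. It comes from a Bezoutian, the usual algebraic model of a diagonal \cite{SS}. The Jacobian computation in the proof is Steinberg's \cite[\S8]{St1}. Recognizing the diagonal by its values at the elements of $W$ follows Graham's criterion in cohomology \cite{Gr}.

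\begin{lemma}\label{bez}
There are integers $m_{\lambda\mu}$, indexed by $\lambda,\mu\in\widehat T$ and almost all zero, such that
\[
u=\sum_{\lambda,\mu}m_{\lambda\mu}\Bigl(\int_Fu\,e^\lambda\Bigr)e^\mu
\qquad\text{for all }u\in H^*(F,\Q).
\]
\end{lemma}

\begin{proof}
For $\lambda=\sum k_j\omega_j$ write $x^\lambda=\prod x_j^{k_j}$, and let $f_i(x)=\sum_{\lambda\in W\omega_i}x^\lambda$. Choose Laurent polynomials $p_{ij}$ with integer coefficients such that
\begin{equation}\label{div}
f_i(x)-f_i(y)=\sum_{j=1}^r p_{ij}(x,y)(x_j-y_j),\qquad 1\le i\le r,
\end{equation}
and define the $m_{\lambda\mu}$ by
\[
(-1)^Nx_1\cdots x_r\det(p_{ij})=\sum_{\lambda,\mu} m_{\lambda\mu}x^\lambda y^\mu .
\]
Let $D_w=\sum m_{\lambda\mu}e^{w\lambda+\mu}$ be the result of substituting $x_j=e^{w\omega_j}$ and $y_j=e^{\omega_j}$. This substitution annihilates the left side of \eqref{div}. For $w\ne1$ it does not annihilate the vector $(x_j-y_j)_j$, so $D_w=0$.

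Differentiating \eqref{div} gives $p_{ij}(x,x)=\partial f_i/\partial x_j$. Hence
\[
(-1)^ND_1=\sum_{\lambda_i\in W\omega_i}\det(\lambda_1,\dots,\lambda_r)\,e^{\lambda_1+\dots+\lambda_r},
\]
with determinants taken in the basis $(\omega_j)$. This sum is anti-invariant under $W$, so it is determined by its coefficients at strictly dominant weights. All its exponents are at most $\rho$ in the dominance order, and the only strictly dominant weight with this property is $\rho$. The coefficient of $e^\rho$ is $1$. Therefore $(-1)^ND_1=A$.

For any power series $u$ we now have
\[
\sum_{\lambda,\mu}m_{\lambda\mu}I(ue^\lambda)\,e^\mu
=\sum_{w\in W}w\biggl(\frac{u}{\prod_{\alpha>0}(-\alpha)}\biggr)D_w
=u\cdot\frac{A}{\prod_{\alpha>0}\alpha}.
\]
Applying \eqref{borel} gives the lemma.
\end{proof}

Let $X=G/P$, let $\pi\colon F\to X$ be the projection, and let $X_w\subset F$ be the Schubert variety of $w\in W$. The varieties $\pi(X_w)$, one for each coset $wW_P$, are the closed cells of the Bruhat decomposition of $X$. So Proposition \ref{tests}(1) already classifies the bundles of stable rank on $X$.

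To write the conditions as integrals over $F$, we use, as in \cite{BP}, the equalities $\pi_*\cO_{X_w}=\cO_{\pi(X_w)}$ and $R^q\pi_*\cO_{X_w}=0$ for $q>0$ \cite[\S3.3]{BK}. When $w$ is longest in its coset, they only express that the fibre $P/B$ is connected and that its structure sheaf has no higher cohomology. The general case serves just to allow arbitrary representatives in (2) below. By the Grothendieck--Riemann--Roch theorem, for $v\in H^{\rm even}(X,\Q)$,
\begin{equation}\label{push}
\int_F\pi^*v\,\ch(\cO_{X_w})\,e^{-\rho}=\langle v,\cO_{\pi(X_w)}\rangle,
\qquad
\int_F\pi^*v\,e^{-\rho}=\int_Xv\td(X).
\end{equation}
The second formula is the case $X_w=F$ of the first.

The next theorem contains \cite[Theorems 5.1--5.3]{BP}.

\begin{theorem}
Let $X=G/P$ have dimension $n$, let $c=(c_1,\dots,c_n)$ with $c_i\in H^{2i}(X,\Z)$, and put $u=\pi^*\ch(c)$. The following are equivalent.
\begin{enumerate}
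\item The tuple $c$ is realized by a (unique) bundle of rank $n$ on $X$.
\item $\int_Fu\,\ch(\cO_{X_w})\,e^{-\rho}\in\Z$ for one $w$ in each coset of $W/W_P$ with $\dim\pi(X_w)\ge3$.
\item $\int_Fu\,e^\lambda\in\Z$ for all $\lambda\in\widehat T$.
\item $\int_Fu\,e^{\lambda-\rho}\in\Z$ for all $\lambda=\omega_{j_1}+\dots+\omega_{j_k}$, where $0\le k\le N-3$ and indices may repeat.
\end{enumerate}
If $H^2(X,\Z)$ generates $H^*(X,\Z)$, then in \textup{(4)} it suffices to take $k\le n-3$ and those fundamental weights which are characters of $P$.
\end{theorem}

\begin{proof}
Since $\td(F)=e^{-\rho}$ and $\rho\in\widehat T$, condition (1) implies all the others by \eqref{int} on $F$. Condition (2) implies (1) by \eqref{push} and Proposition \ref{tests}(1).

Assume (3). Lemma \ref{bez} shows that $u=\ch(\eta)$ for an integer combination $\eta$ of line bundles on $F$. By \eqref{push} and \eqref{int},
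\[
\langle\ch(c),\xi\rangle=\int_F\ch(\eta)\ch(\pi^*\xi)\td(F)\in\Z,
\qquad\xi\in K(X),
\]
and Theorem \ref{main} gives (1).

Assume (4), and let $L_j$ be the line bundle on $F$ with first Chern class $\omega_j$. The classes $e^{\omega_j}-1$ are nilpotent. By the binomial series, every $e^\lambda$ is thus an integer combination of Chern characters of monomials $\xi$ in the $L_j-1$. For such a monomial, $\int_Fu\,\ch(\xi)e^{-\rho}$ is an integer: by (4) if its degree is at most $N-3$, and by Lemma \ref{auto} on $F$ otherwise. So $\int_Fu\,e^{\lambda-\rho}\in\Z$ for every $\lambda\in\widehat T$, which is (3).

Finally, $\pi^*$ identifies $H^2(X,\Z)$ with the character group of $P$, and the fundamental weights lying in that group form a basis of it. The last assertion therefore follows from Proposition \ref{tests}(2) and \eqref{push}.
\end{proof}

\begin{remarks}
(1) For $G=\mathrm{SL}_2$ we have $f(x)=x+x^{-1}$ and $\sum m_{\lambda\mu}x^\lambda y^\mu=y^{-1}-x$. Lemma \ref{bez} reads $u=(\int_Fu)e^{-\omega}-\int_Fue^{\omega}$, which can be checked directly from $\omega^2=0$ and $\int_F\omega=-1$.

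(2) Take $u=\ch(\xi)$ in Lemma \ref{bez}. Then \eqref{int} and Lemma \ref{lead} show that every $\xi\in K(G/B)$ is an integer combination of line bundles. This fact is an input in \cite{BP}, and here it comes out as a consequence.
\end{remarks}

\end{document}
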